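\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper,footskip=1.5em]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\ex}{ex}

\begin{document}
\title{Short proofs of the Tur\'an theorems for unavoidable patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gir\~ao and Narayanan proved two Tur\'an-type theorems for each $t\ge 3$. A two-colouring of $K_n$ with no unavoidable $t$-colouring has only $O(n^{2-1/t})$ edges in one of its colours, and an $n$-vertex tournament with no transitive $t$-fold blow-up of a cyclic triangle can be made transitive by reversing $O(n^{2-1/\lceil t/2\rceil})$ edges. We give short proofs of both, quoting nothing but Ramsey's theorem. The main simplification is in the harder theorem, on tournaments, where we use a single ordering of the vertices throughout and bound its backward edges by one recurrence. We also give a short construction for the corresponding lower bound.
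\end{abstract}

\maketitle

\section{Introduction}
By Ramsey's theorem~\cite{ramsey}, a large complete graph with red and blue edges contains a large monochromatic clique. To force a pattern that uses both colours, one must ask that neither colour be too rare. A two-colouring of $K_n$ is \emph{$\delta$-far from being monochromatic} if it has at least $\delta n^2$ edges of each colour. An \emph{unavoidable $t$-colouring} is a two-coloured $K_{2t}$ in which the edges of one colour make up either a single $K_t$ or two disjoint copies of $K_t$. Bollob\'as conjectured, and Cutler and Mont\'agh~\cite{cm} proved, that for fixed $t$ and $\delta$, every large colouring that is $\delta$-far from being monochromatic contains such a pattern. Fox and Sudakov~\cite{fs} showed that $(1/\delta)^{O(t)}$ vertices suffice, and Gir\~ao and Narayanan~\cite{gn} obtained the following precise form.

\begin{theorem}\label{colourthm}
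For every integer $t\ge 3$ there is a $C=C(t)>0$ with the following property. If $n\ge C$, then every two-colouring of $K_n$ that is $Cn^{-1/t}$-far from being monochromatic contains an unavoidable $t$-colouring.
\end{theorem}

There is a parallel story for tournaments. An $n$-vertex tournament is \emph{$\delta$-far from being transitive} if it cannot be made transitive by reversing fewer than $\delta n^2$ edges. The \emph{unavoidable $t$-tournament} $D_t$ consists of three disjoint transitive tournaments $X$, $Y$ and $Z$ of order $t$, together with all edges from $X$ to $Y$, from $Y$ to $Z$ and from $Z$ to $X$. Fox and Sudakov~\cite{fs} found $D_t$ in every large tournament that is $\delta$-far from being transitive, and Long~\cite{long} showed that $(1/\delta)^{O(t)}$ vertices are again enough. The second, and much harder, theorem of Gir\~ao and Narayanan~\cite{gn} reads as follows.

\begin{theorem}\label{tourthm}
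For every integer $t\ge 3$ there is a $C=C(t)>0$ with the following property. If $n\ge C$, then every $n$-vertex tournament that is $Cn^{-1/\lceil t/2\rceil}$-far from being transitive contains $D_t$.
\end{theorem}

It is also shown in~\cite{gn} that both exponents are best possible, provided that the upper bound of K\H{o}v\'ari, S\'os and Tur\'an~\cite{kst} has the right order, that is, $\ex(n,K_{a,b})=\Omega(n^{2-1/a})$ for $b\ge a\ge 2$.

The purpose of this paper is to simplify the proofs of these theorems. For Theorem~\ref{colourthm}, a short proof is already known: it is due to Bowen, Hansberg, Montejano and M\"uyesser~\cite{bhmm}, who adapted an argument of Caro, Hansberg and Montejano~\cite{chm}. Our gain here is modest. We follow their proof, but replace dependent random choice by a direct count of monochromatic cliques. (The idea that one suitable clique is enough, and can be found because cliques are plentiful, is suggested in~\cite{bhmm} in connection with more colours.)

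Our main contribution concerns Theorem~\ref{tourthm}, of which we know no proof other than the original. That proof passes to a subtournament by a version of Long's density increment, and uses the dense case of the theorem to remove exceptional vertices. It then locates four intervals through a second increment argument and a series of extremal choices, and ends with dependent random choice and repeated Ramsey-type refinements. We keep two of its ideas: to work in an ordering with the fewest backward edges, as in~\cite{long}, and to build $D_t$ from two interlacing backward copies of $K_{\lceil t/2\rceil,t}$. The remaining steps are replaced by two observations.

The first is that \emph{every} long backward edge creates many cyclic triangles, each using at least one of its ends (Lemma~\ref{triangles}). Long~\cite{long} has a related lemma, which applies to half of the long backward edges when backward edges are sparse. Ours has no density hypothesis, so it applies at all scales at once, and the dense case needs no separate treatment. The second is that the four intervals need not be searched for. If we cut the vertices into equal blocks, then well-separated pairs of blocks spanning many backward edges cannot cross. This leaves few such pairs, and the theorem follows from a recurrence. Counting blocks in this way is a familiar device in the study of forbidden submatrices; see~\cite{fh,mt}.

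Section~\ref{prelim} contains the counting lemmas. Colourings are treated in Section~\ref{sec:col} and tournaments in Section~\ref{sec:tour}. Each of these two sections opens with a lower-bound construction, which is independent of the proof that follows it. Section~\ref{conc} comments on the case $t=2$.

\section{Preliminaries}\label{prelim}
A set of vertices is \emph{homogeneous} if it spans a monochromatic clique (in a two-coloured complete graph) or a transitive subtournament (in a tournament). The \emph{density} of a subset $E$ of a finite non-empty set $\Omega$ is $|E|/|\Omega|$. The one result that we quote is Ramsey's theorem~\cite{ramsey}, along with its version for tournaments~\cite{em}.

\begin{proposition}\label{ram}
For every $k\in\N$ there is an integer $q(k)\ge k$ such that, in any two-coloured complete graph or tournament, every set of $q(k)$ vertices contains a homogeneous $k$-set. \qed
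\end{proposition}

In the next two statements, vertices belong to an arbitrary two-coloured complete graph or tournament. The first is the double count of K\H{o}v\'ari, S\'os and Tur\'an~\cite{kst}, restricted to homogeneous sets.

\begin{lemma}\label{count}
Let $k\in\N$ and $q=q(k)$. Let $X$ be a set of vertices, let $Z$ be any finite non-empty set, and let $E\subset X\times Z$ have density at least $\delta$, where $\delta|X|\ge 2q$. Then $E$ contains a product $X'\times Z'$ in which $X'$ is a homogeneous $k$-set and $|Z'|\ge(\delta/2q)^k|Z|$.
\end{lemma}
\begin{proof}
In a set of $d\ge q$ vertices, every $q$-subset contains a homogeneous $k$-set, so there are at least $\binom{d}{q}/\binom{d-k}{q-k}=\binom dk/\binom qk\ge(d/q)^k$ homogeneous $k$-sets. Hence, for every $d\ge0$, a set of $d$ vertices contains at least $(d/q)^k-1$ of them. Apply this to the sets $N(z)=\{x:(x,z)\in E\}$ for $z\in Z$. By convexity, the average number of homogeneous $k$-sets in $N(z)$ is at least
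\[(\delta|X|/q)^k-1\ge(\delta|X|/2q)^k.\]
As $X$ has at most $|X|^k$ subsets of size $k$, some homogeneous $k$-set lies in $N(z)$ for at least $(\delta/2q)^k|Z|$ elements $z$.
\end{proof}

We need one sparse and one dense consequence. The latter is a form of Erd\H{o}s's theorem on complete partite hypergraphs~\cite{erdos}. The vertex sets below are allowed to overlap.

\begin{corollary}\label{box}
For all $d,k,\ell\in\N$ and $0<\eta\le1$, there are integers $C_0(k,\ell)$ and $s(d,k,\eta)\ge k$ for which the following hold.
\begin{enumerate}
\item[(i)] If $X$ and $Y$ are sets of $m\ge1$ vertices and $E\subset X\times Y$ has at least $C_0(k,\ell)\,m^{2-1/k}$ elements, then $E$ contains the product of a homogeneous $k$-set and a homogeneous $\ell$-set.
\item[(ii)] If $X_1,\dots,X_d$ are sets of at least $s(d,k,\eta)$ vertices and $E\subset X_1\times\dots\times X_d$ has density at least $\eta$, then $E$ contains a product of $d$ homogeneous $k$-sets.
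\end{enumerate}
\end{corollary}
\begin{proof}
For (i), take $C_0=2q(k)q(\ell)$ and apply Lemma~\ref{count} with $Z=Y$ and $\delta=C_0m^{-1/k}$. Then $|Z'|\ge q(\ell)$, so $Z'$ contains a homogeneous $\ell$-set. For (ii), use induction on $d$, the case $d=1$ being Proposition~\ref{ram}. For $d>1$, apply Lemma~\ref{count} with $X=X_1$ and $Z=X_2\times\dots\times X_d$, and then apply the induction hypothesis to $Z'$, which has density at least $(\eta/2q(k))^k$ in $Z$.
\end{proof}

We now turn to tournaments. We write $x\to y$ for an edge from $x$ to $y$, and $X\to Y$ if $x\to y$ for all $x\in X$ and $y\in Y$; note that this forces $X$ and $Y$ to be disjoint. A triple $(x,y,z)$ is \emph{cyclic} if $x\to y\to z\to x$. Given an ordering $<$ of the vertices, an edge $y\to x$ is \emph{backward} if $x<y$, and $X<Y$ means that all of $X$ comes before all of $Y$. An ordering is \emph{optimal} if it has as few backward edges as possible. We use optimality only through the following switching argument.

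\begin{proposition}\label{switch}
Let an interval of an optimal ordering be partitioned into two sets $X$ and $Y$. Then at least half of the pairs $(x,y)\in X\times Y$ with $x<y$ satisfy $x\to y$.
\end{proposition}
\begin{proof}
Rearrange the interval so that $Y$ comes before $X$, keeping the order within each set. The pairs in the statement are exactly those whose order changes, and the number of backward edges cannot go down.
\end{proof}

\begin{lemma}\label{triangles}
Let $b\to a$ be a backward edge in an optimal ordering, and let $P$ be the set of vertices strictly between $a$ and $b$. Then there are at least $|P|^2/36$ pairs $(x,y)\in P\times P$ for which at least one of $(a,x,b)$, $(a,x,y)$ and $(x,y,b)$ is cyclic.
\end{lemma}
\begin{proof}
Every $w\in P$ satisfies $a\to w\to b$, or $w\to a$, or $b\to w$, so one of these three conditions holds for at least $|P|/3$ vertices. If it is the first, then $(a,x,b)$ is cyclic for at least $|P|^2/3$ pairs $(x,y)$. The second and third are exchanged by reversing both the ordering and all the edges, so suppose that $Y=\{w\in P:w\to a\}$ has size at least $|P|/3$, and let $X=P\setminus Y$.

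Let $y$ be the $i$th vertex of $Y$. Apply Proposition~\ref{switch} to the interval from $a$ to $y$, split into $\{a\}$ and the rest. At least half of the rest lies in $X$, and exactly $i$ of its vertices lie in $Y$, so at least $i$ vertices of $X$ precede $y$. Summing over $i$, there are at least $|Y|^2/2$ pairs $(x,y)\in X\times Y$ with $x<y$. By Proposition~\ref{switch} applied to $P=X\cup Y$, at least $|Y|^2/4\ge|P|^2/36$ of them have $x\to y$, and for each of these $(a,x,y)$ is cyclic.
\end{proof}

\section{Colourings}\label{sec:col}
We first recall the construction from~\cite{gn} that limits Theorem~\ref{colourthm}. Every unavoidable $t$-colouring with $t\ge 3$ has a red triangle or a red $K_{t,t}$. It therefore cannot appear if the red graph is bipartite and $K_{t,t}$-free, and there is such a graph on $n$ vertices with at least $\ex(n,K_{t,t})/2$ edges. For large $n$, the blue edges are then more numerous still.

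The upper bound is the argument of~\cite{bhmm}, run with Corollary~\ref{box}.

\begin{proof}[Proof of Theorem~\ref{colourthm}]
Let $s=s(2,t,1/2)$ and $C=C_0(t,s+1)$. Suppose that a two-colouring of $K_n$ has at least $Cn^{2-1/t}$ edges of each colour, but no unavoidable $t$-colouring. Corollary~\ref{box}(i), applied to the set of ordered pairs that form red edges, gives monochromatic cliques $X$ and $Y$ of orders $t$ and $s+1$, necessarily disjoint, with only red edges between them. If $Y$ were blue, then $X$ and any $t$ vertices of $Y$ would form an unavoidable $t$-colouring. So there is a red clique of order $s+1$, and by symmetry a blue one too.

These two cliques share at most one vertex, so we have disjoint red and blue cliques of order $s$. One colour appears on at least half of the edges between them. By Corollary~\ref{box}(ii), we can pick $t$ vertices from each so that all the edges between the two $t$-sets have this colour. On these $2t$ vertices the other colour forms a single $K_t$, a contradiction.
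\end{proof}

\section{Tournaments}\label{sec:tour}
Throughout this section, $t\ge3$ is fixed and $r=\lceil t/2\rceil$. The lower bound in~\cite{gn} comes from placing a $K_{r,t}$-free bipartite graph of backward edges between two intervals, and most of the work there goes into showing that the result is far from transitive. This becomes immediate if we insert a third interval between the two.

\begin{proposition}\label{tourtight}
For every $n\ge3$, there is an $n$-vertex tournament without $D_t$ that cannot be made transitive by reversing fewer than $2\ex(\lfloor n/3\rfloor,K_{r,t})$ edges.
\end{proposition}
\begin{proof}
Let $m=\lfloor n/3\rfloor$ and let $G$ be an extremal $K_{r,t}$-free graph on $\Z_m$. Split $n$ ordered vertices into intervals $A<M<B$, where $A=\{a_i:i\in\Z_m\}$, $B=\{b_i:i\in\Z_m\}$, and $M$ contains distinct vertices $c_i$ for $i\in\Z_m$. Let $b_j\to a_i$ whenever $ij$ is an edge of $G$, and direct all other edges forwards. The $2e(G)$ cyclic triples $(a_i,c_{i+j},b_j)$ with $ij\in E(G)$ are edge-disjoint, and each needs an edge reversed.

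A copy of $K_{r,t}$ among the backward edges would give one in $G$, so there is none. Suppose that $X\to Y\to Z\to X$ are the classes of a copy of $D_t$. Neither $A\cup M$ nor $M\cup B$ meets all three classes, as both are transitive, so one class lies in $B$ and another in $A$. The edges between these two classes cannot all be backward, so we may assume that $Y\subset A$ and $Z\subset B$. Since $X\to Y$, the class $X$ avoids $M$, and hence has $r$ vertices in $A$ or $r$ vertices in $B$. These form a backward $K_{r,t}$ with $Z$ or with $Y$ respectively, a contradiction.
\end{proof}

We come now to the main proof.

\begin{proof}[Proof of Theorem~\ref{tourthm}]
Let $\alpha=2-1/r$, so that $\alpha\ge3/2$. With the notation of Corollary~\ref{box}, set
\[\eta=\frac1{4000t^2},\qquad s=s(3,t,\eta),\qquad L=C_0(r,t)+2st.\]
Let $T$ be a tournament without $D_t$ whose order $n$ is a power of $64$. We shall show that an optimal ordering of $T$ has at most $32Ln^\alpha$ backward edges. This is enough: adding a vertex of out-degree zero creates no copy of $D_t$, so any tournament without $D_t$ can be enlarged to such a $T$ while multiplying its order by less than $64$. The theorem then follows with $C=2^{18}L$.

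Fix an optimal ordering of $T$, and write $e(A,B)$ for the number of backward edges directed from $B$ to $A$. For each $m\le n$ that is a power of $64$, cut the ordering into $n/m$ intervals of $m$ vertices, which we call \emph{$m$-blocks}. Two $m$-blocks are \emph{separated} if they are neither equal nor consecutive. An ordered pair $(I,J)$ of $m$-blocks is \emph{heavy} if $e(I,J)\ge Lm^\alpha$.

Our first claim says that backward edges between separated blocks are sparse, even on sets of constant size.

\begin{claim}\label{sparse}
Let $I<J$ be separated $m$-blocks, and let $A\subset I$ and $B\subset J$ have at least $s$ vertices each. Then $e(A,B)<|A||B|/(4t^2)$.
\end{claim}
\begin{proof}
Let $W$ be the smallest interval containing $I\cup J$, and choose $a\in A$, $b\in B$ and $x,y\in W$ uniformly and independently at random. Each of the triples $(a,x,b)$, $(a,x,y)$ and $(x,y,b)$ is uniform on a product of three sets of size at least $s$. Each is therefore cyclic with probability less than $\eta$, since otherwise Corollary~\ref{box}(ii) would give transitive $t$-sets $X\to Y\to Z\to X$, that is, a copy of $D_t$.

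On the other hand, at least a third of $W$ lies between $I$ and $J$. So by Lemma~\ref{triangles}, given any $a$ and $b$ with $b\to a$, one of the three triples is cyclic with probability at least $(1/3)^2/36=1/324$. Hence $\mathbb P(b\to a)\le 324\cdot3\eta<1/(4t^2)$.
\end{proof}

Next, we show that heavy pairs do not cross.

\begin{claim}\label{cross}
If $I_1<I_2<I_3<I_4$ are pairwise separated $m$-blocks, then $(I_1,I_3)$ and $(I_2,I_4)$ are not both heavy.
\end{claim}
\begin{proof}
Suppose that they are. Then there are pairwise disjoint transitive sets
\[A_i\subset I_1,\qquad X_i\subset I_2,\qquad Y_i\subset I_3,\qquad B_i\subset I_4\qquad(1\le i\le s)\]
with $|A_i|=|B_i|=r$ and $|X_i|=|Y_i|=t$, such that $Y_i\to A_i$ and $B_i\to X_i$. Indeed, choose the pairs $(A_i,Y_i)$ one at a time. At each step at most $2st$ vertices have been used, and they meet at most $2stm\le 2stm^\alpha$ of the edges from $I_3$ to $I_1$. At least $C_0(r,t)m^\alpha$ such edges remain, and Corollary~\ref{box}(i) finds the next pair among them. The pairs $(B_i,X_i)$ are chosen in the same way.

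Let $A$, $X$, $Y$ and $B$ be the unions of the four families. Each has between $s$ and $st$ vertices, so Claim~\ref{sparse} gives
\[e(A,X)+e(X,Y)+e(Y,B)+e(A,B)<4\cdot\frac{(st)^2}{4t^2}=s^2.\]
Each edge counted here joins $A_i\cup Y_i$ to $X_j\cup B_j$ for exactly one of the $s^2$ pairs $(i,j)$. So for some $i$ and $j$, no backward edge joins these two sets. Then $A_i\to B_j$, which makes $A_i\cup B_j$ a transitive set of size $2r\ge t$, and
\[A_i\cup B_j\to X_j\to Y_i\to A_i\cup B_j.\]
Thus $T$ contains $D_t$, a contradiction.
\end{proof}

It follows that there are few heavy pairs.

\begin{claim}\label{few}
If $I$ and $J$ are $64m$-blocks, possibly equal, then at most $384$ pairs of $m$-blocks $(I',J')$ with $I'\subset I$ and $J'\subset J$ are heavy.
\end{claim}
\begin{proof}
List the $m$-blocks as $V_1<V_2<\cdots$, and let $H$ be the set of all $(i,j)$ such that $V_i\subset I$, $V_j\subset J$ and $(V_i,V_j)$ is heavy. We view $H$ as a set of cells in a $64\times64$ array, and note that $i\le j$ for all $(i,j)\in H$. Mark a cell $(i,j)\in H$ if
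\begin{enumerate}
\item $j\in\{i,i+1\}$, or
\item there is no $(i,j')\in H$ with $j'\ge j+2$, or
\item there is no $(i',j)\in H$ with $i'\le i-2$.
\end{enumerate}
The first two rules each mark at most two cells per row, and the third marks at most two per column. An unmarked cell of $H$ would give pairwise separated blocks $V_{i'}<V_i<V_j<V_{j'}$ with $(V_{i'},V_j)$ and $(V_i,V_{j'})$ both heavy, contrary to Claim~\ref{cross}. Hence $|H|\le6\cdot64=384$.
\end{proof}

Finally, let $f(m)$ be the maximum of $e(I,J)$ over all $m$-blocks $I$ and $J$, possibly equal. We have $f(1)\le1$, and Claim~\ref{few} shows that
\[f(64m)\le384f(m)+64^2Lm^\alpha\]
whenever $64m\le n$. If $f(m)\le32Lm^\alpha$, then the right-hand side is at most $32\cdot512\,Lm^\alpha$. This is at most $32L(64m)^\alpha$, because $64^\alpha\ge64^{3/2}=512$. By induction, $f(n)\le32Ln^\alpha$. Since $f(n)$ is the total number of backward edges, the proof is complete.
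\end{proof}

\section{Conclusion}\label{conc}
In the proof of Theorem~\ref{tourthm}, the hypothesis $t\ge3$ matters only when we solve the recurrence. If each block is cut into $k$ parts instead of $64$, then the same argument gives $f(km)\le6kf(m)+k^2Lm^\alpha$. For any $\alpha>1$, a large enough $k$ yields $f(n)=O(n^\alpha)$. When $t=2$ we have $\alpha=1$, and we obtain only $f(n)=O(n^{1+\varepsilon})$ for each fixed $\varepsilon>0$.

Some loss is necessary in this case. Gir\~ao and Narayanan~\cite{gn} show that an $n$-vertex tournament without $D_2$ may need $\Omega(n\log n)$ reversals to become transitive, and that $O(n(\log n)^2)$ reversals always suffice. They expect the lower bound to be the truth, and our argument does not settle this question.

\begin{thebibliography}{99}

\bibitem{bhmm}
M.~Bowen, A.~Hansberg, A.~Montejano, and A.~M\"uyesser, \emph{Colored unavoidable patterns and balanceable graphs}, arXiv:1912.06302.

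\bibitem{chm}
Y.~Caro, A.~Hansberg, and A.~Montejano, \emph{Unavoidable chromatic patterns in 2-colorings of the complete graph}, J. Graph Theory \textbf{97} (2021), 123--147.

\bibitem{cm}
J.~Cutler and B.~Mont\'agh, \emph{Unavoidable subgraphs of colored graphs}, Discrete Math. \textbf{308} (2008), 4396--4413.

\bibitem{erdos}
P.~Erd\H{o}s, \emph{On extremal problems of graphs and generalized graphs}, Israel J. Math. \textbf{2} (1964), 183--190.

\bibitem{em}
P.~Erd\H{o}s and L.~Moser, \emph{On the representation of directed graphs as unions of orderings}, Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl. \textbf{9} (1964), 125--132.

\bibitem{fs}
J.~Fox and B.~Sudakov, \emph{Unavoidable patterns}, J. Combin. Theory Ser. A \textbf{115} (2008), 1561--1569.

\bibitem{fh}
Z.~F\"uredi and P.~Hajnal, \emph{Davenport--Schinzel theory of matrices}, Discrete Math. \textbf{103} (1992), 233--251.

\bibitem{gn}
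A.~Gir\~ao and B.~Narayanan, \emph{Tur\'an theorems for unavoidable patterns}, Math. Proc. Cambridge Philos. Soc. (2021), doi:10.1017/S030500412100027X; arXiv:1907.00964.

\bibitem{kst}
T.~K\H{o}v\'ari, V.~T. S\'os, and P.~Tur\'an, \emph{On a problem of K. Zarankiewicz}, Colloq. Math. \textbf{3} (1954), 50--57.

\bibitem{long}
E.~Long, \emph{Large unavoidable subtournaments}, Combin. Probab. Comput. \textbf{26} (2017), 68--77.

\bibitem{mt}
A.~Marcus and G.~Tardos, \emph{Excluded permutation matrices and the Stanley--Wilf conjecture}, J. Combin. Theory Ser. A \textbf{107} (2004), 153--160.

\bibitem{ramsey}
F.~P. Ramsey, \emph{On a problem of formal logic}, Proc. London Math. Soc. \textbf{30} (1930), 264--286.

\end{thebibliography}

\end{document}
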